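\documentclass[abstract,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cost}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\OPT}{OPT}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rrule}[theorem]{Reduction Rule}

\title{Approximate data reduction for the Rural Postman Problem:
  A short proof via trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Rural Postman Problem (RPP) asks for a cheapest closed walk through a
given multiset~$R$ of edges of a weighted undirected graph. Suppose that
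$R$ has $b$~vertices of odd degree and $c$~connected components.
Van Bevern, Fluschnik, and Tsidulko showed that, at the price of a factor
$1+\eps$ in the solution quality, $O(n^3+|R|)$ time suffices to shrink an
$n$-vertex instance to $2b+O(c/\eps)$ vertices, $4b+O(c/\eps)$ required
edges, and weights in $O((b+c)/\eps^2)$. We give a short, self-contained
proof of this theorem. We split~$R$ into trails, cut the trails in a few
places, and replace each piece by one edge. A single lemma carries tours to
the reduced instance and back. The proof also lowers the bounds on both the
vertices and the required edges to $3b/2+O(c/\eps)$.
\end{abstract}

\section{Introduction}

Lossy kernelization~\cite{LPRS17} asks how far an instance can be shrunk
in polynomial time when a small loss in solution quality is acceptable.
We consider this question for an arc routing problem that goes back to
Orloff~\cite{Orl74}.

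\begin{problem}[Rural Postman Problem, RPP]\leavevmode
\begin{compactdesc}
\item[Instance:] A triple $I=(G,R,\cost)$, where $G$ is an undirected
  $n$-vertex graph, $\cost$ gives its edges non-negative integer weights,
  and $R$ is a multiset of \emph{required} edges.
\item[Task:] Among the closed walks in~$G$ that traverse every edge at least
  as often as it occurs in~$R$, find one of least weight.
\end{compactdesc}
\end{problem}

\noindent
These closed walks are the \emph{RPP tours}, and $\OPT(I)$ is their least
weight. An RPP tour is \emph{$\alpha$-approximate} if it weighs at most
$\alpha\OPT(I)$. Throughout, $b$ counts the vertices of odd degree and $c$
the connected components of the graph formed by~$R$.

RPP models services that are carried out along some of the streets of a
network, such as snow removal. It generalizes the metric Traveling Salesman
Problem and so has no polynomial-time approximation scheme unless
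P${}={}$NP~\cite{KLS15}. The main result of van Bevern, Fluschnik, and
Tsidulko~\cite{BFT19,BFT20} is that it does have a
\emph{polynomial-size approximate kernelization scheme (PSAKS)} for the
parameter $b+c$.

\subsection{Our contributions and outline}

We prove their result in the following, slightly stronger form.

\begin{theorem}\label{thm:main}
From $\eps>0$ and an RPP instance $I=(G,R,\cost)$, one can compute in
$O(n^3+|R|)$ time an RPP instance $I'=(G',R',\cost')$ with these properties:
\begin{compactenum}[(i)]
\item\label{m1} $G'$ has at most $3b/2+2c+8c/\eps$ vertices,
\item\label{m2} $|R'|\le 3b/2+c+8c/\eps$,
\item\label{m3} no edge of $G'$ weighs more than $\lceil 4|R'|/\eps\rceil$, and
\item\label{m4} for every $\alpha\ge1$, a polynomial-time algorithm turns
  each $\alpha$-approximate RPP tour for~$I'$ into an
  $\alpha(1+\eps)$-approximate RPP tour for~$I$.
\end{compactenum}
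\end{theorem}

\noindent
Theorem~1.3 of~\cite{BFT20} has the same running time and the same
guarantee~\eqref{m4}, with the bounds $2b+O(c/\eps)$, $4b+O(c/\eps)$, and
$O((b+c)/\eps^2)$ in \eqref{m1}--\eqref{m3}. For $\eps\le1$, ours are
$3b/2+O(c/\eps)$, $3b/2+O(c/\eps)$, and $O(b/\eps+c/\eps^2)$.
(For $\eps>1$, a trivial instance can serve as~$I'$, because the
$3/2$-approximation algorithm~\cite{Fre79} meets~\eqref{m4} on its own.)

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} shows
how to exchange the required edges of a tour. Section~\ref{sec:psaks}
presents the reduction rule and proves Theorem~\ref{thm:main}.

\paragraph{Discussion of the proof.}
The proof in \cite[Sections 3 and~5]{BFT20} removes even-degree vertices one
by one, with a case distinction on the blocks that contain them. It counts
the surviving vertices by a Steiner tree argument and a block-cut tree
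argument, and it bounds the required edges by a further rule that deletes
cycles. Its error analysis rests on a series of structural lemmas about
edge-minimizing Eulerian extensions.

We need none of these steps. Replacing a piece of a trail by an edge
preserves degree parities automatically, and counting the cuts bounds edges
and vertices at once. Our exchange lemma holds for arbitrary tours, so the
structure of optimal ones plays no role, and the same lemma lifts solutions.
The only results imported into the proof are Euler's theorem and the
computation of shortest paths.

\subsection{Related work}

\paragraph{Classical and parameterized complexity.}
When all edges are required, RPP is solvable in polynomial time~\cite{EJ73}.
For the general case, Li et al.~\cite{LLL26} recently announced an
approximation factor slightly below Frederickson's $3/2$~\cite{Fre79}.
For polynomially bounded weights, there is a randomized fixed-parameter
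algorithm for the parameter~$c$~\cite{GWY17}.

\paragraph{Exact kernelization.}
A hardness result in~\cite{BFT20}, which we neither use nor reprove, excludes
exact kernels of size polynomial in $b+c$ unless the polynomial-time
hierarchy collapses.

\paragraph{Lossy kernelization and techniques.}
The closest work is \cite{BFT19,BFT20}, which contains the only earlier proof
that we know of. We keep its plan: preserve parities and components without
making the required edges heavier, retain a nearby representative of every
vertex, pay for only $O(c)$ detours to representatives, and round the weights.
Weight rounding was used for approximate kernels by Lokshtanov et
al.~\cite{LPRS17}. Splitting a graph into few trails is a textbook
result~\cite[Section~1.2]{Wes01}. Cutting a walk at regular distances is
familiar from tour splitting~\cite{FHK78} and from the portals of geometric
approximation schemes~\cite{Aro98}. Shortcutting between required edges is
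standard as well; see, for example, \cite[Section~3]{LLL26}. What we add is
the way these tools are combined in Lemma~\ref{lem:exchange} and Reduction
Rule~\ref{rr:trails}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Instances.}
As in~\cite{BFT20}, graphs may have loops, and parallel edges have equal
weight. We therefore identify an edge with its endpoints and let $G$ be given
by its weight matrix. Arithmetic operations take unit time. We assume that
$R\neq\emptyset$ and that an RPP tour exists. After discarding the components
of~$G$ without required edges, $G$ is connected.

\paragraph{Multisets and walks.}
The operations $\uplus$ and $\setminus$ add and subtract multiplicities.
Sizes and weights of multisets count multiplicities. We treat a multiset~$A$
of edges as a graph on the set $V(A)$ of their endpoints. Its set of
odd-degree vertices is $\odd(A)$, where loops count twice, and $A$ is
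\emph{balanced} if $\odd(A)=\emptyset$. The multiset $E(W)$ of edges traversed
by a closed walk~$W$ is balanced. Conversely, by Euler's theorem, every
connected balanced multiset is $E(W)$ for a closed walk~$W$, its
\emph{Euler tour}, which can be found in linear time (see~\cite{EJ73}).

\paragraph{Distances and shortcuts.}
Let $d(u,v)$ be the distance of $u$ and $v$ in~$G$. All distances and
shortest paths are computable in $O(n^3)$ time~\cite{Flo62}. Let $K$ be the
complete graph on the vertices of~$G$, with a loop at each vertex and with
edge weights~$d$. Every edge~$e$ of~$G$ is an edge of~$K$, and
$d(e)\le\cost(e)$. To \emph{shortcut} a walk from $u$ to~$v$ in~$K$ is to
replace it by the edge $\{u,v\}$, which is a loop if $u=v$. This changes the
parity of no degree and does not increase the $d$-weight.

\paragraph{Tours and gaps.}
Let $A$ be a non-empty multiset of edges of~$K$. A \emph{tour of~$A$} is a
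closed walk~$W$ in~$K$ with $A\subseteq E(W)$. For each copy of an edge in~$A$,
we select a separate traversal on~$W$. Between the selected traversals lie
$|A|$ subwalks, possibly without edges, which we call \emph{gaps}. Together,
the gaps make up $E(W)\setminus A$, so their weight is $d(W)-d(A)$.

\section{Solution structure}\label{sec:structure}

The gaps of a tour can be reused for other required edges, as long as these
have the same parities and pass close to the old ones.

\begin{lemma}[exchange]\label{lem:exchange}
Let $\gamma\ge0$, and let $A=A_1\uplus\dots\uplus A_c$ and
$B=B_1\uplus\dots\uplus B_c$ be multisets of edges of~$K$, split into
non-empty parts, with $\odd(A)=\odd(B)$. Suppose that, for each~$i$, the part
$B_i$ is connected and each vertex of~$A_i$ is within distance~$\gamma$ of a
vertex of~$B_i$. Then any tour~$W$ of~$A$ can be turned in polynomial time
into a tour~$W'$ of~$B$ that stays in $V(B)$, has at most $2|B|$ edges, and
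satisfies
\[
  d(W')-d(B)\le d(W)-d(A)+4c\gamma .
\]
\end{lemma}

\begin{proof}
Start with $H:=B\uplus(E(W)\setminus A)$. It is balanced, because $E(W)$ is
balanced and $\odd(A)=\odd(B)$.

Follow $W$ from some selected traversal, and renumber the parts so that
$A_1,\dots,A_c$ is the order in which their first selected traversals appear.
For each $i\ge2$, the gap just before the first selected traversal of~$A_i$
leads from a vertex $u\in V(A_j)$ with $j<i$ to a vertex $v\in V(A_i)$.
Pick $u'\in V(B_j)$ and $v'\in V(B_i)$ with $d(u',u)\le\gamma$ and
$d(v,v')\le\gamma$, and add two copies of each of $\{u',u\}$ and $\{v,v'\}$
to~$H$. Together with the gap, these edges join $B_i$ to~$B_j$.

In the end, $H$ is still balanced and $d(H)\le d(B)+d(W)-d(A)+4c\gamma$.
By induction on~$i$, the parts $B_1,\dots,B_i$ lie in one component of~$H$.
An Euler tour of the component containing~$B$ is thus a tour of~$B$ of weight
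at most $d(H)$. Shortcutting each of its $|B|$ gaps gives~$W'$.
\end{proof}

\section{The approximate kernelization scheme}\label{sec:psaks}

Section~\ref{sec:rule} shrinks one component of the required edges.
Section~\ref{sec:proof} does so for all components and rounds the weights.

\subsection{Reducing the required edges}\label{sec:rule}

To split a multiset~$A$ into \emph{trails} is to write
$A=E(P_1)\uplus\dots\uplus E(P_t)$ for walks $P_1,\dots,P_t$, each with at
least one edge. A trail may visit a vertex several times. We call each visit
a \emph{position}, and the following rule marks positions rather than
vertices.

\begin{rrule}\label{rr:trails}
Let $A$ be a non-empty connected multiset of edges of~$K$ and let $\gamma>0$.
\begin{compactenum}
\item\label{s1} Split $A$ into $t:=\max\{1,|\odd(A)|/2\}$ trails. Mark the
  first and the last position of each.
\item\label{s2} Call two trails adjacent if they share a vertex, and take a
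  spanning tree of this graph on the trails. For each of its $t-1$ edges,
  choose a vertex shared by the two trails and mark one visit to it on each
  of them.
\item\label{s3} Scan each trail from its start. Mark the current position
  whenever the $d$-weight of the edges since the preceding mark
  exceeds~$\gamma$.
\item\label{s4} Cut the trails at their marks, shortcut every piece, and
  return the multiset~$B$ of the resulting edges.
\end{compactenum}
\end{rrule}

\begin{lemma}\label{lem:trails}
Reduction Rule~\ref{rr:trails} can be carried out in $O(|V(A)|^3+|A|)$ time,
and
\begin{compactenum}[(i)]
\item\label{t1} $V(B)\subseteq V(A)$, $\odd(B)=\odd(A)$, and $d(B)\le d(A)$,
\item\label{t2} $B$ is non-empty and connected,
\item\label{t3} each vertex of~$A$ is within distance~$\gamma$ of a vertex
  of~$B$, and
\item\label{t4} $|B|\le\frac32|\odd(A)|+1+d(A)/\gamma$.
\end{compactenum}
\end{lemma}

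\begin{proof}
If $A$ is balanced, then its Euler tour is the trail for step~\ref{s1}.
Otherwise, pair up the vertices of $\odd(A)$ by $t$ auxiliary edges, take an
Euler tour, and delete the auxiliary edges from it. As no two of them share
a vertex, $t$~trails remain. The spanning tree in step~\ref{s2} exists
because $A$ is connected. To find it, tabulate for each trail and each vertex
one visit, if there is any, and compare all pairs of trails. Since
$t\le|V(A)|$, this takes $O(|V(A)|^3+|A|)$ time. All other work is linear.

\eqref{t1} holds because $B$ arises from~$A$ by shortcutting.

\eqref{t2} Each trail becomes a walk in~$B$ through its marked positions,
with at least one edge. By step~\ref{s2}, two such walks share a vertex
whenever their trails are neighbors in the spanning tree.

\eqref{t3} After step~\ref{s3}, each unmarked position is within
distance~$\gamma$ of the preceding mark.

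\eqref{t4} We start with $t$ trails, and each marked inner position adds one
piece. Step~\ref{s2} sets at most $2(t-1)$ marks. Each mark set in
step~\ref{s3} ends a different piece of weight more than~$\gamma$, so there
are at most $d(A)/\gamma$ of them. Hence $|B|\le 3t-2+d(A)/\gamma$, where
$t\le|\odd(A)|/2+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Every RPP tour for~$I$ traverses~$R$ and visits all of $V(R)$. Therefore,
\begin{equation}\label{eq:L}
  L:=\max\Bigl\{\cost(R),\ \max_{u,v\in V(R)}d(u,v)\Bigr\}\le\OPT(I).
\end{equation}
If $L=0$, then linking the required edges by shortest paths, in any order,
gives an optimal RPP tour, and a single vertex without edges serves as~$I'$.
So let $L>0$.

\subsubsection{Shrinking the graph and the weights}

Let $R_1,\dots,R_c$ be the components of~$R$. Apply Reduction
Rule~\ref{rr:trails} to each $R_i$ with $\gamma:=\eps L/(8c)$, call the
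result~$R_i'$, and put $R':=R_1'\uplus\dots\uplus R_c'$. Let $G'$ be the
subgraph of~$K$ induced by $V(R')$, with the edge weights
\[
  \cost'(e):=\lceil d(e)/\delta\rceil,
  \qquad\text{where}\quad \delta:=\frac{\eps L}{4|R'|}.
\]
Return $I':=(G',R',\cost')$. Including the computation of~$d$, this takes
$O(n^3+|R|)$ time, since the components are vertex-disjoint.

\subsubsection{Kernel size analysis}

Summing Lemma~\ref{lem:trails}\eqref{t4} over the components and using
$d(R)\le\cost(R)\le L$ gives
\[
  |R'|\le 3b/2+c+L/\gamma=3b/2+c+8c/\eps .
\]
As each $R_i'$ is connected, $G'$ has at most $|R'|+c$ vertices. Each edge~$e$
of~$G'$ has $d(e)\le L$, and so $\cost'(e)\le\lceil4|R'|/\eps\rceil$. This
proves Theorem~\ref{thm:main}\eqref{m1}--\eqref{m3}.

\subsubsection{Approximation factor analysis}

By Lemma~\ref{lem:trails}\eqref{t1}, we have $\odd(R')=\odd(R)$, and the weight
$\Delta:=\cost(R)-d(R')$ saved on the required edges is non-negative.
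We apply Lemma~\ref{lem:exchange} once in each direction.

\paragraph{From $I$ to $I'$.}
An optimal RPP tour for~$I$ is a tour of~$R$ whose gaps have $\cost$-weight
$\OPT(I)-\cost(R)$, and their $d$-weight is no larger. By
Lemma~\ref{lem:trails}\eqref{t2} and~\eqref{t3}, we may apply
Lemma~\ref{lem:exchange} with $A_i=R_i$ and $B_i=R_i'$. It yields an RPP
tour~$W_0$ for~$I'$ with at most $2|R'|$ edges and
\[
  d(W_0)\le d(R')+\OPT(I)-\cost(R)+4c\gamma=\OPT(I)-\Delta+\eps L/2 .
\]
Each edge~$e$ of~$G'$ satisfies $\delta\cost'(e)\le d(e)+\delta$, and
$2|R'|\delta=\eps L/2$. With~\eqref{eq:L}, we get
\begin{equation}\label{eq:opt}
  \delta\OPT(I')\le\delta\cost'(W_0)\le d(W_0)+\eps L/2
  \le(1+\eps)\OPT(I)-\Delta .
\end{equation}

\paragraph{From $I'$ to $I$.}
Let $W'$ be an $\alpha$-approximate RPP tour for~$I'$. Each $R_i$ is connected
and contains all vertices of~$R_i'$. Hence Lemma~\ref{lem:exchange} applies
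with $A_i=R_i'$, $B_i=R_i$, and $0$ in place of~$\gamma$. In polynomial time,
it turns $W'$ into a tour of~$R$ whose gaps have $d$-weight at most
$d(W')-d(R')$. Replacing each gap by a shortest path in~$G$ gives an RPP
tour~$W$ for~$I$ with
\begin{align*}
  \cost(W)&\le\cost(R)+d(W')-d(R')=\Delta+d(W')\\
  &\le\Delta+\delta\cost'(W')
    &&\text{since weights were rounded up,}\\
  &\le\Delta+\alpha\bigl((1+\eps)\OPT(I)-\Delta\bigr)
    &&\text{by the choice of $W'$ and \eqref{eq:opt},}\\
  &\le\alpha(1+\eps)\OPT(I)
    &&\text{since $\alpha\ge1$ and $\Delta\ge0$.}
\end{align*}
This is Theorem~\ref{thm:main}\eqref{m4}, and the proof is complete.\qed

\section{Conclusion}

The PSAKS for RPP follows from one reduction rule on trails and one exchange
lemma. The parameter~$b$ enters the size bounds only through the number of
trails and the cuts that keep them connected. Van Bevern, Fluschnik, and
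Tsidulko~\cite{BFT20} conjecture that there is a PSAKS for~$c$ alone. Our
argument does not settle this, because the exchange lemma needs every
odd-degree vertex to be retained.

\end{document}
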